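\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cpos}{c_{\mathrm{pos}}}

\title{Tight Tradeoffs for Searching the Star with Predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A searcher looks for a target on $m$ concurrent rays with the help of a prediction that may be wrong. Angelopoulos found the optimal consistency-robustness tradeoff for $k$ bits of untrusted advice on the line, that is, for $m=2$. We extend this result to the star. We determine the tradeoff within an absolute constant factor for all $m$, all $k$ and every robustness. We determine it exactly for one bit, and for any number of bits when the robustness lies in an explicit interval that starts at its optimal value. Geometric strategies, which are optimal on the line, can lose a factor $\Omega(m)$ in the star. We also give lower bounds for advice with a bounded number of errors. Last, we find the exact Pareto frontier, for every $m$, under directional and under positional predictions. The first result closes a known gap, and the second corrects a published lower bound.
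\end{abstract}

\section{Introduction}

In the \emph{$m$-ray search} problem, a target is hidden on one of $m\ge2$ half-lines that meet at an origin $O$, at distance at least 1 from $O$. A \emph{strategy} is a sequence $(x_i,u_i)_{i\ge1}$, whose $i$-th iteration is a round trip from $O$ to depth $x_i$ on ray $u_i\in\{0,\dots,m-1\}$. Its \emph{competitive ratio} is the supremum, over all targets, of the distance walked until the target is reached, divided by the distance of the target from $O$. The best ratio is 9 on the line~\cite{BN}, and in general~\cite{Gal,BCR} it is
\[
r_m^*=1+2\rho_m^*,\qquad\text{where }\ \rho_m^*=\frac{m^m}{(m-1)^{m-1}}.
\]
The problem models the division of effort among $m$ alternatives of which only one will succeed, so the dependence on $m$ is of central interest.

\subsection{Searching with predictions}

Suppose that the searcher chooses its strategy after receiving a prediction. As is usual for learning-augmented algorithms~\cite{LV,PSK}, the \emph{consistency} is the competitive ratio when the prediction is correct, and the \emph{robustness} is the competitive ratio when it is arbitrary. We consider the three models of~\cite{A21,A23}.

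\medskip\noindent\textbf{Untrusted advice.} The searcher receives the answers to $k$ binary queries of its choice about the target.

\medskip\noindent\textbf{Directional prediction.} The searcher is told a ray.

\medskip\noindent\textbf{Positional prediction.} The searcher is told a ray and a distance.

\medskip
With \emph{weak predictions}, the consistency guarantee must also hold when the error of the prediction is within a tolerance $H$.

The closest work is that of Angelopoulos~\cite{A23}. It shows that on the line the best consistency of an $r$-robust strategy with $k\ge 1$ advice bits is $1+2b^{2/2^k}/(b-1)$, where $b$ is the largest base of an $r$-competitive geometric strategy. It does not treat advice for $m\ge3$. For the star it gives upper and lower bounds in the directional model, which do not match, and it states that $1+2/(b-1)$ is the best consistency in the positional model.

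Without a robustness requirement, advice amounts to parallel search, which Kupavskii and Welzl~\cite{KW} solved for all $m$. Lower bounds for advice with errors are known for online bidding~\cite{AK}. More recent work concerns randomized search: with predictions~\cite{ALP}, and on the line with a worst-case constraint~\cite{BBST} or with few random bits~\cite{Kri}. All our strategies are deterministic.

\subsection{Contribution}

Write the robustness as $r=1+2\rho\ge r_m^*$ and the consistency as $1+2c$. Let $\delta=1-\rho_m^*/\rho\in[0,1)$ be the slack in the robustness requirement.

Our main results concern $k$ bits of advice in the star. With $\theta=m/2^k$, the optimal $c$ is
\[
\Theta\left(\min\Big\{m,\ \frac{\theta}{\delta}+\frac1{\sqrt\delta}\Big\}\cdot(1-\delta)^{\max\{0,1-\theta\}}\right),
\]
where the constants do not depend on $m$, $k$ or $r$. When the term $\theta/\delta$ governs this expression, the optimum is $(e+o(1))\theta/\delta$ (Theorem~\ref{thm:order}). If $m=2$ or $(2^k-1)\sqrt\delta\le1$, the optimum is exactly the minimum of $s^\theta/(s-1)$ over the bases $s$ of $r$-competitive geometric strategies (Theorem~\ref{thm:exact}). This contains the theorem of~\cite{A23} for the line. It also settles $k=1$ for all $m$ and $r$, and $r=r_m^*$ for all $m$ and $k$. The exact formula does not hold for all parameters, and outside these ranges we leave the exact constant open. For weak predictions we give lower bounds that complement the upper bound in~\cite{A23} and limit its range of validity (Theorem~\ref{thm:weak}).

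For directional predictions we solve a more general problem. Ratio $1+2c_u$ can be guaranteed on every ray $u$ simultaneously if and only if $\prod_u(1+z/c_u)\le z$ for some $z>0$ (Theorem~\ref{thm:dir}). This gives the exact frontier for every $m$ and every tolerance.

For positional predictions we give the exact frontier in terms of a finite recurrence (Theorem~\ref{thm:pos}). It shows that the lower bound $1+2/(b-1)$ of~\cite[Theorem~11]{A23} is correct on the line but false for $m\ge3$.

\section{Preliminaries}

For $x\ge1$ let $R(x)=\inf_{s>1}s^x/(s-1)=x^x/(x-1)^{x-1}$, so that $\rho_m^*=R(m)$. For $x>1$ the infimum is attained at $s=x/(x-1)$. The function $R(x)/x$ increases strictly from 1 to $e$, and $R(x)/(x-1)$ decreases.

Fix $r=1+2\rho\ge r_m^*$, and put $w=1/\rho$ and $\gamma=m/(m-1)$. Then $\gamma^m\le4$, $\gamma^{m-1}<e$ and $R(m)=(m-1)\gamma^m$. The positive solutions of $1+ws^m\le s$ form an interval $[a,b]$ with $1<a\le\gamma\le b$. These are the bases of the $r$-competitive geometric strategies $(s^i,i\bmod m)_i$. Let
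\[
p=1-1/a=wa^{m-1}\le 1/m,\qquad \sigma=1-mp.
\]
Since $1-\delta=wR(m)$, we have
\begin{equation}\label{eq:sigma}
\frac\gamma a=1+\frac{\sigma}{m-1},\qquad
1-\delta=(1-\sigma)\Big(1+\frac\sigma{m-1}\Big)^{m-1},\qquad
\sqrt\delta\le\sigma\le\sqrt{2\delta}.
\end{equation}
The last bounds hold because the middle expression lies between $1-\sigma^2$ and $(1-\sigma)e^\sigma\le1-\sigma^2/2$.

Let $S_i=\sum_{j\le i}x_j$. A target at distance $d$ that is found in iteration $i$ costs $d+2S_{i-1}$. We call $S_{i-1}/d$ its \emph{overhead}. Thus a strategy is $r$-competitive if and only if all overheads are at most $\rho$. No overhead increases if we delete the iterations that are shorter than 1 or reach no new point. In lower bounds we therefore assume that $x_i\ge1$, and that the lengths on each ray increase strictly to infinity. The next lemma collects standard arguments; see~\cite{Gal,JS}, and~\cite[Lemma~3.4]{Kri} for a variant of (c).

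\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] If all overheads on ray $u_i$ are at most $c$, and $j$ is the next iteration on that ray after $i$, then $S_{j-1}\le cx_i$.
\item[(b)] If an $r$-competitive strategy has $N(d)$ iterations of length at most $d$, where $d\ge1$, then $S_{N(d)+m-1}\le\rho d$.
\item[(c)] If a positive sequence satisfies $T_i-T_{i-1}\ge wT_{i+m-1}$ for all $i>i_0$, then $T_i\ge aT_{i-1}$ for all $i>i_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), place the target just beyond $x_i$. For (b), place it just beyond $d$ on the last ray to be searched beyond $d$. The iteration that finds it is preceded by all $N(d)$ short iterations and by at least $m-1$ longer ones. For (c), the number $\alpha=\inf_{i>i_0}T_i/T_{i-1}\ge1$ satisfies $\alpha\ge1+w\alpha^m$.
\end{proof}

In upper bounds we use \emph{two-sided} strategies $(x_i,u_i)_{i\in\mathbb Z}$, in which $S_i=\sum_{j\le i}x_j$ is finite and tends to infinity. Deleting the iterations shorter than 1 gives an ordinary strategy, in which a target at distance $d\le x_i$ on ray $u_i$ has overhead at most $S_{i-1}/d$.

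\begin{lemma}\label{lem:chain}
Suppose that a two-sided strategy has iterations $\dots<i_{-1}<i_0<i_1<\cdots$ on ray $u$ with $S_{i_{j+1}-1}\le cx_{i_j}$ for all $j$. Then all overheads on $u$ are at most $c$, also after any rescaling of the strategy.
\end{lemma}

\begin{proof}
The hypothesis is invariant under scaling. The lengths $x_{i_j}$ tend to 0 as $j\to-\infty$ and to infinity as $j\to\infty$. Hence every $d$ satisfies $x_{i_j}<d\le x_{i_{j+1}}$ for some $j$.
\end{proof}

\section{Ray search with untrusted advice}

A strategy with $k$ advice bits is a family of $n=2^k$ strategies, from which correct advice selects the best. For any integer $n\ge1$, let $c_n$ be the infimum of all $c$ for which there are $n$ strategies, each $r$-competitive, such that every target has overhead at most $c$ in one of them. The optimal consistency with $k$ bits is $1+2c_{2^k}$. Put $\theta=m/n$, $\mu=b/(b-1)$ and
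\[
g=\min_{a\le s\le b}\frac{s^\theta}{s-1}=\min_{1<s\le b}\frac{s^\theta}{s-1}=
\begin{cases}b^\theta/(b-1)&\text{if }\theta<\mu,\\ R(\theta)&\text{if }\theta\ge\mu.\end{cases}
\]

We begin with upper bounds. The first uses staggered geometric strategies, as in~\cite{LS,KW,ADJKR,A23}. The second inserts long iterations into a cyclic search whose only job is to maintain robustness.

\begin{lemma}\label{lem:upper}
We have $c_n\le g$. Moreover, if $\delta>0$, $\ell\ge1$ is an integer and $a^\ell<\Lambda<b^\ell$, then
\begin{equation}\label{eq:upper}
c_n\le\frac{\Lambda^\theta}{\sigma}\Big(1-\sigma+\frac1{\Lambda/a^\ell-1}+\frac1{b^\ell/\Lambda-1}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that a two-sided strategy satisfies Lemma~\ref{lem:chain} on all rays with $c=\rho$. Suppose also that for each $j\in\mathbb Z$ it has an iteration of length $\Lambda^j$ on ray $j\bmod m$, preceded by total length $\kappa\Lambda^j$. Scale it by $\Lambda^{\theta t}$ for $t=0,\dots,n-1$. On each ray, the special iterations of the $n$ copies form a geometric progression of ratio $\Lambda^\theta$. Hence $c_n\le\kappa\Lambda^\theta$. The geometric strategy with base $s\in[a,b]$ has $\Lambda=s$ and $\kappa=1/(s-1)$, so $c_n\le g$.

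For \eqref{eq:upper}, consider walks on $\mathbb Z$ with steps $-1$, of weight 1, and $m-1$, of weight $w$. The weight of a walk is the product over its steps. Let $G(i)$ be the total weight of all finite walks from $i$ to 0. Conditioning on the first step gives
\[
G(i)=G(i-1)+wG(i+m-1)+\mathbf 1_{i=0}.
\]
For $0<w<1/R(m)$, the generalized binomial identity~\cite[(5.61)]{GKP} states that $\sum_{j\ge0}\binom{mj}{j}w^j=1/(1-m+m/a)$, where $a$ is the smallest positive root of $s=1+ws^m$. Thus $G(0)=1/\sigma$.

For $s\in\{a,b\}$ we have $1/s+ws^{m-1}=1$. Use these two numbers as the probabilities of the two steps. Then $s^{-i}G(i)$ is the expected number of visits to 0 of the random walk started at $i$. By the Markov property this is largest for $i=0$, so
\[
G(i)\le\min\{a^i,b^i\}/\sigma .
\]
Therefore $T_i=\sum_{j\in\mathbb Z}\Lambda^jG(i-j\ell)$ is finite, $T_{i+\ell}=\Lambda T_i$, and
\[
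T_i-T_{i-1}=wT_{i+m-1}+\Lambda^{i/\ell}\,\mathbf 1_{\ell\mid i},\qquad
T_0\le\frac1\sigma\Big(1+\frac1{\Lambda/a^\ell-1}+\frac1{b^\ell/\Lambda-1}\Big).
\]
In stage $i\in\mathbb Z$, search ray $i\bmod m$ to depth $wT_{i+m-1}$. If $i=j\ell$, then afterwards search ray $j\bmod m$ to depth $\Lambda^j$. The total length up to the end of stage $i$ is $T_i$. Stage $i+m$ begins at total length $T_{i+m-1}$, so Lemma~\ref{lem:chain} applies with $c=\rho$. The special iteration of stage $j\ell$ is preceded by total length $(T_0-1)\Lambda^j$, and $\kappa=T_0-1$ gives \eqref{eq:upper}.
\end{proof}

We turn to lower bounds. First, robustness limits the length of any single iteration. Let $\cpos$ be the constant defined in \eqref{eq:cpos} below, and let $B=1+1/\cpos$. The next lemma is proved in Section~\ref{sec:pos}, which does not depend on the present section.

\begin{lemma}\label{lem:local}
For every $B'>B$ there is $D_0$, depending only on $m,r,B'$, such that in every $r$-competitive strategy, $x_i\ge D_0$ implies $S_i\le B'S_{i-1}$. Moreover,
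\begin{equation}\label{eq:est}
\cpos\ge\frac{1-\delta}4,\qquad \frac1{1+\cpos}\le2\sqrt{2\delta}+\frac6m,
\end{equation}
and $B=b$ if $m=2$.
\end{lemma}

Second, consistency and robustness compete for the same time. Following~\cite{KW}, we view each iteration as covering an interval of targets. We measure these intervals on a logarithmic scale, as~\cite{Tem} does for shoreline search, and combine the two covering requirements with a multiplier. The case $V>1$ will serve for weak predictions.

\begin{lemma}\label{lem:cover}
Suppose that $L$ strategies are $r$-competitive, and that every target has overhead at most $c$ in at least $V\ge1$ of them. Put $n=L/V$ and $\theta=m/n$.
\begin{enumerate}
\item[(a)] There is $s\in(1,B]$ with $c\ge s^\theta/(s-1)$.
\item[(b)] If $\lambda>0$, $\lambda n\delta\le1-\delta$ and $\nu:=\frac{\theta+\lambda m}{1+\lambda}>1$, then $c\ge R(\nu)\,(R(\nu)/\rho)^\lambda$.
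\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ln_+x=\max\{0,\ln x\}$. For $\lambda\ge0$ define
\[
\varphi(s)=\ln_+(c(s-1))-\theta\ln s+\lambda\big(\ln(\rho(s-1))-m\ln s\big).
\]
We claim that $\varphi(s)\ge0$ for some $s\in[1+w,B]$.

In each strategy let $s_i=S_i/S_{i-1}$ for $i\ge2$. Then $s_i\ge1+w$ by Lemma~\ref{lem:basic}(a), and $\limsup s_i\le B$ by Lemma~\ref{lem:local}. Give each ray the measure $dx/x$. The targets found in iteration $i$ with overhead at most $c$ lie in $[S_{i-1}/c,x_i]$ on one ray, so they have measure at most $\ln_+(c(s_i-1))$. For overhead $\rho$ the corresponding bound is $\ln(\rho(s_i-1))$.

Let $D$ be large, and cut each strategy after the first iteration with $S_i>\max\{c,\rho\}D$. No later iteration finds a target at distance at most $D$ with overhead at most $\max\{c,\rho\}$. These targets have measure $m\ln D$. Summing over the retained iterations $i\ge2$ of all $L$ strategies, we get, as $D\to\infty$,
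\begin{align*}
\textstyle\sum\ln_+(c(s_i-1))&\ge Vm\ln D-O(1),\\
\textstyle\sum\ln(\rho(s_i-1))&\ge Lm\ln D-O(1),\\
\textstyle\sum\ln s_i&=L\ln D+O(1).
\end{align*}
Thus $\sum\varphi(s_i)\ge-O(1)$. If the claim were false, continuity would give $\eta>0$ with $\varphi(s)\le-\eta\ln s$ on $[1+w,B+\eta]$. All but finitely many $s_i$ lie in this interval, so $\sum\varphi(s_i)\le-\eta L\ln D+O(1)$, a contradiction.

Take $s$ as in the claim. For $\lambda=0$ we get $\ln_+(c(s-1))\ge\theta\ln s>0$, which gives (a). For (b), let $M=m+\theta/\lambda>m$. The hypothesis says that $M\ge m/(1-\delta)$, so $R(M)>R(m)M/m\ge\rho$. If $c(s-1)\le1$, then $\varphi(s)=\lambda\ln(\rho(s-1)/s^M)<0$. Hence $c(s-1)>1$, and
\[
0\le\varphi(s)=\ln(c\rho^\lambda)+(1+\lambda)\ln\frac{s-1}{s^\nu}\le\ln(c\rho^\lambda)-(1+\lambda)\ln R(\nu).\qedhere
\]
\end{proof}

We can now prove the two main theorems.

\begin{theorem}\label{thm:exact}
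If $m=2$ or $(n-1)\sqrt\delta\le1$, then $c_n=g$. In particular, the optimal consistency with one bit is $1+2\min_{a\le s\le b}s^{m/2}/(s-1)$ for all $m$ and $r\ge r_m^*$. For $r=r_m^*$, the optimal consistency with $k$ bits is $1+2(m-1)\big(\frac m{m-1}\big)^{m/2^k}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:upper} only the lower bound is needed. If $m=2$ or $\theta\ge\mu$, it follows from Lemma~\ref{lem:cover}(a). So let $\theta<\mu$, and assume first that $\delta>0$. Then $\mu<m$ and $\tau:=m/\mu\in(1,n)$. From $w=\mu^{-1}(1-\mu^{-1})^{m-1}$ and Bernoulli's inequality,
\[
1-\delta=\tau\Big(1-\frac{\tau-1}{m-1}\Big)^{m-1}\ge1-(\tau-1)^2 .
\]
Hence $\tau-1\ge\sqrt\delta\ge(n-1)\delta$. For
\[
\lambda=\frac{\mu-\theta}{m-\mu}=\frac{n-\tau}{n(\tau-1)},
\]
the inequality $\tau-1\ge(n-1)\delta$ is equivalent to $\lambda n\delta\le1-\delta$, and $\nu=\mu$. Since $R(\mu)=b^\mu/(b-1)$ and $\rho=b^m/(b-1)$, Lemma~\ref{lem:cover}(b) gives
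\[
c_n\ge\frac{b^{\mu+\lambda(\mu-m)}}{b-1}=\frac{b^\theta}{b-1}=g.
\]
The case $\delta=0$ follows by letting $r\downarrow r_m^*$, since an $r_m^*$-robust strategy is $r$-robust and $g$ is continuous in $r$.
\end{proof}

\begin{theorem}\label{thm:order}
For all $m\ge2$, $n\ge1$ and $r\ge r_m^*$ we have $c_n=\Theta(F)$ with absolute constants, where
\[
F=\min\Big\{m,\ \frac\theta\delta+\frac1{\sqrt\delta}\Big\}\,(1-\delta)^{\max\{0,1-\theta\}},
\]
and $F=m$ if $\delta=0$. Along any sequence of parameters with $n\delta\to\infty$ and $\theta/\sqrt\delta\to\infty$, we have $c_n=(e+o(1))\,\theta/\delta$.
\end{theorem}

\begin{proof}
\emph{Upper bound.} We always have $c_n\le R(m)\le em$. Let $\delta>0$. The function $t\mapsto mt-\ln(e^t-1)$ has its minimum at $\ln\gamma$, has a decreasing second derivative, and equals $\ln\rho$ at $\ln a$ and $\ln b$. Hence $b/\gamma\ge\gamma/a\ge1+\sigma/m$. Taking $\ell=n$ and $\Lambda=\gamma^n$ in \eqref{eq:upper} gives
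\begin{equation}\label{eq:mid}
c_n\le\gamma^m\Big(\frac1\sigma+\frac{2\theta}{\sigma^2}\Big)\le\frac4{\sqrt\delta}+\frac{8\theta}\delta .
\end{equation}
This proves $c_n=O(F)$ if $\delta\le1/2$ or $\theta\ge1$. Otherwise put $Q=1/(1-\delta)>2$. Then $b^m=\rho(b-1)\ge Q\gamma^m\ge Qa^m$. Take $\ell=2m$ and $\Lambda=Qa^{2m}\le16Q$, so that $b^\ell/\Lambda\ge Q$. Since $\sigma\ge1/\sqrt2$ and $1-\sigma\le1/Q$, inequality \eqref{eq:upper} gives $c_n\le80\sqrt2\,Q^{\theta-1}=O(F)$.

\emph{Lower bound.} Suppose that $\delta>1/2$, and take $s$ from Lemma~\ref{lem:cover}(a). If $\theta\ge1$, then $c_n\ge R(\theta)\ge\theta\ge F/4$. If $\theta<1$, then \eqref{eq:est} gives
\[
c_n\ge(s-1)^{\theta-1}\ge\cpos^{1-\theta}\ge(1-\delta)^{1-\theta}/4\ge F/16 .
\]
Now suppose that $\delta\le1/2$. By Lemma~\ref{lem:cover}(a) and \eqref{eq:est}, $c_n\ge\cpos\ge1/8$. Hence
\[
c_n\ge(1+\cpos)/9=\Omega(\min\{m,1/\sqrt\delta\}).
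\]
It remains to show that $c_n=\Omega(\min\{m,\theta/\delta\})$ for $\delta>0$. We use Lemma~\ref{lem:cover}(b) with
\begin{equation}\label{eq:lambda}
\lambda=\frac{1-\delta}{n\delta},\qquad M=\frac m{1-\delta},\qquad
\nu=\frac{\lambda M}{1+\lambda}=\Big(\frac{1-\delta}m+\frac\delta\theta\Big)^{-1}\ge\frac12\min\Big\{m,\frac\theta\delta\Big\}.
\end{equation}
If $\nu<2$, the bound $c_n\ge1/8$ suffices. If $\nu\ge2$, then
\[
\frac\rho{R(\nu)}\le\frac{R(M)}{R(\nu)}\le\frac{M-1}{\nu-1}\le\exp\Big(\frac{M-\nu}{\nu-1}\Big).
\]
As $\lambda(M-\nu)=\nu$, we obtain $c_n\ge R(\nu)e^{-2}\ge\nu e^{-2}$.

\emph{The constant $e$.} Let $n\delta\to\infty$ and $\theta/\sqrt\delta\to\infty$. With the choice \eqref{eq:lambda}, which is valid for every $\delta>0$, we have $\lambda\to0$ and $\nu\sim\theta/\delta\to\infty$. So $R(\nu)\sim e\theta/\delta$, and
\[
\Big(\frac{R(\nu)}\rho\Big)^\lambda\ge\Big(\frac\nu{eM}\Big)^\lambda=\Big(\frac\lambda{e(1+\lambda)}\Big)^\lambda\to1 .
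\]
This gives the lower bound.

For the upper bound, note that $m=(n\delta)(\theta/\delta)\to\infty$, so $\gamma^m\to e$. By passing to subsequences we may assume that $\delta\to0$ or $\theta\to\infty$. If $\delta\to0$, then \eqref{eq:sigma} gives $\ln(1-\delta)=-\gamma\sigma^2/2+O(\sigma^3)$. Thus $\sigma^2\sim2\delta$, and \eqref{eq:mid} suffices. If $\theta\to\infty$, split the rays into at most $n$ groups of size at most $h=\lceil\theta\rceil$, and let the advice name the group of the target. For $z=\gamma^m$ and $c=hz/\delta$,
\[
(1+z/c)^h(1+wz)^m=(1+\delta/h)^h\,z\,(1-\delta/m)^m\le z .
\]
The cyclic strategy of Theorem~\ref{thm:dir} below therefore has overhead at most $c$ on the named group and $\rho$ elsewhere. Here $c\sim e\theta/\delta=o(m)$, so eventually $c\le\rho$ and the strategy is $r$-robust.
\end{proof}

Some restriction in Theorem~\ref{thm:exact} is necessary. For $n=m$ and $\delta=1/2$, Theorem~\ref{thm:order} gives $c_n=O(1)$. However, $\rho(b-1)=b^m\ge\binom m2(b-1)^2$, so $g\ge1/(b-1)=\Omega(m)$.

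\subsection{Extension to weak predictions}

The searcher now asks $k$ adaptive queries of the form ``is the target in this set?''. Let $c_{k,H}$ be the infimum of the overheads that an $r$-robust searcher can guarantee when at most $H$ answers are false. Let $V=\sum_{j\le H}\binom kj$. Let $A$ be the largest size of a set in which an unknown element can be identified by $k$ such queries with at most $H$ lies~\cite{RMKWS}. Part (a) below follows the reduction to fault-tolerant parallel strategies that~\cite{AK} used for bidding.

\begin{theorem}\label{thm:weak}
We have $c_{k,H}\le c_A$. Conversely:
\begin{enumerate}
\item[(a)] The lower bounds of Theorems~\ref{thm:exact} and~\ref{thm:order} hold for $c_{k,H}$, with $n=2^k/V$.
\item[(b)] $c_{k,H}\ge B^{1/j}/(B-1)$, where $j=\lfloor A/m\rfloor+1$.
\end{enumerate}
In particular, on the line, $b^{2/(A+2)}/(b-1)\le c_{k,H}\le b^{2/A}/(b-1)$.
\end{theorem}

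\begin{proof}
For the upper bound, use the queries to identify the best of $A$ strategies. For the lower bounds, consider a searcher that guarantees overhead $c$. Each of the $2^k$ answer strings determines an $r$-competitive strategy. For a fixed target, the $V$ patterns of at most $H$ lies yield distinct strings. So Lemma~\ref{lem:cover} applies with $L=2^k$. The lower-bound proofs above did not use that $n$ is an integer, and (a) follows.

Suppose that (b) fails for $c$. Choose $B'>B$ with $c(B'-1)<\beta:=(B')^{1/j}$, and take $D_0\ge1$ from Lemma~\ref{lem:local}. On each ray, mark the distances $D_0\beta^l$ for $0\le l<j$. We claim that no $r$-competitive strategy finds two marked targets, at distances $d$ and $d'$, both with overhead at most $c$. If they are found in the same iteration $i$, then the ratio of their distances is at most $cx_i/S_{i-1}\le c(B'-1)<\beta$. If the first is found in iteration $i$ and the second later, then
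\[
d'\ge\frac{S_i}c\ge\frac{B'x_i}{c(B'-1)}>\beta^{j-1}d .
\]
Both cases are impossible. The answers therefore identify one of $mj>A$ marked targets, a contradiction.
\end{proof}

When $A=2^k/V$, both theorems carry over in full. Hamming codes give this equality for $H=1$ and $k=2^t-1$. On the line, \cite[Theorem~5]{A23} states the upper bound with $2^k/V$ in place of $A$ for all $H\le k/2$. Part (b) shows that this substitution is not valid in general. Indeed, for $k=3H\to\infty$ we have $2^k/V\to\infty$, but $A\le2$ by the following classical argument (see~\cite{SW}). Given three candidates, a responder can contradict at most one surviving candidate per query, choosing the less contradicted one once only two survive. This forces $3H+2$ queries.

\section{Ray search with directional prediction}

We allow each ray to have its own guarantee. The upper bound is a biased cyclic strategy, in the spirit of~\cite{A21,A23}. The difficulty is to show that it never helps to visit some rays more often than others. Sorting the search lengths does not show this, because the rays are not interchangeable. We use a polynomial potential instead.

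\begin{theorem}\label{thm:dir}
Let $c_0,\dots,c_{m-1}>0$ and $P(z)=\prod_u(1+z/c_u)$. There is a strategy whose overhead on every ray $u$ is at most $c_u$ if and only if $P(z)\le z$ for some $z>0$. In that case the strategy can be chosen cyclic.
\end{theorem}

\begin{proof}
Put $w_u=1/c_u$. If the condition holds, then, as $P(0)=1$, there is $z>1$ with $P(z)=z$. Define a two-sided strategy by $u_i=i\bmod m$, $S_0=1$ and $S_i=(1+w_{u_i}z)S_{i-1}$. Then $S_{i+m-1}=zS_{i-1}=c_{u_i}x_i$, and Lemma~\ref{lem:chain} applies.

Conversely, suppose that a strategy meets the guarantees although $P(z)>z$ for all $z\ge0$. Consider only indices $i$ by which every ray has been visited. Let $y_u(i)=S_{j-1}$, where $j$ is the first iteration after $i$ on ray $u$. By Lemma~\ref{lem:basic}(a), $w_uy_u(i)$ is at most the length of the last iteration on $u$ among the first $i$. With $C=\max_uc_u$, it follows that
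\begin{equation}\label{eq:y}
\sum_uw_uy_u(i)\le S_i,\qquad S_i\le y_u(i)\le CS_i,\qquad S_{i+1}\le CS_i .
\end{equation}
The last inequality holds because $S_{i+1}\le y_v(i)$ for $v\ne u_{i+1}$. Summing over the nonempty sets $U$ of rays, define
\[
\Phi_i(z)=\sum_{U}z^{|U|-1}\Big(\prod_{v\in U}w_v\Big)\min_{v\in U}y_v(i),\qquad\psi_i(z)=1-\frac{\Phi_i(z)}{S_i}.
\]
The polynomial $\psi_i$ decreases strictly on $[0,\infty)$. By \eqref{eq:y}, $\psi_i(0)\ge0$ and $\psi_i(z)\le1-w_0w_1z$. So $\psi_i$ has a unique root $z_i$ in $I=[0,c_0c_1]$. Also by \eqref{eq:y}, all the $\psi_i$ have a common Lipschitz constant $K$ on $I$. We show that each iteration increases the root by a fixed amount.

Let $z\ge0$, $u=u_{i+1}$ and $\beta=1+w_uz$. The sets that avoid $u$ contribute the same amount $Q$ to $\Phi_i(z)$ and to $\Phi_{i+1}(z)$. Since $y_u(i)=S_i$ is the least of the $y_v(i)$,
\[
\Phi_i(z)=Q+w_uS_iP(z)/\beta .
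\]
In $\Phi_{i+1}(z)$, the set $\{u\}$ contributes at most $x_{i+1}$. The other sets that contain $u$ contribute at most $w_uzQ$, because removing $u$ cannot decrease a minimum. Thus $\Phi_{i+1}(z)\le x_{i+1}+\beta Q$, and
\[
S_{i+1}\psi_{i+1}(z)\ge S_i-\beta Q=\beta S_i\psi_i(z)+w_uS_i\big(P(z)-z\big).
\]
At $z=z_i$ this gives $\psi_{i+1}(z_i)\ge\eta:=C^{-2}\min_{z\in I}(P(z)-z)>0$. Hence $z_{i+1}\ge z_i+\eta/K$ for all large $i$, which is impossible in the bounded interval $I$.
\end{proof}

\begin{corollary}\label{cor:dir}
With a directional prediction, the Pareto-optimal pairs of consistency $1+2c$ and robustness $1+2\rho$ are given by
\[
c=\frac1{(1-(m-1)q)(1-q)^{m-1}},\qquad\rho=\frac1{(m-1)q^2(1-q)^{m-2}},\qquad0<q\le\frac1m .
\]
\end{corollary}

\begin{proof}
With $q=wz/(1+wz)\in(0,1)$, the condition $(1+z/c)(1+wz)^{m-1}\le z$ reads
\[
1/c\le(1-q)^{m-1}-w(1-q)/q .
\]
The derivative of the right side has the sign of $w-(m-1)q^2(1-q)^{m-2}$. The subtracted term increases up to $q=2/m$, decreases afterwards, and equals $1/R(m)\ge w$ at $q=1/m$. So the right side increases up to a critical point $q\le1/m$, then decreases, and may finally increase towards its value 0 at $q=1$. At this critical point it equals $(1-(m-1)q)(1-q)^{m-1}>0$, which is therefore its maximum.
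\end{proof}

For comparison, \cite[Theorem~8]{A23} gives $\rho\ge\rho_{m-1}^*\,c/(c-1)$. As $c\downarrow1$, Corollary~\ref{cor:dir} gives $\rho\sim4(m-1)/(c-1)^2$, which is larger by an unbounded factor.

\subsection{Extension to weak predictions}

With tolerance $H$, the better guarantee must hold on the $h=2H+1<m$ rays whose indices are nearest to the predicted one. Theorem~\ref{thm:dir} gives the exact tradeoff at once.

\begin{corollary}
For $c\le\rho$, competitive ratio $1+2c$ within tolerance $H$ is compatible with robustness $1+2\rho$ if and only if $(1+z/c)^h(1+z/\rho)^{m-h}\le z$ for some $z>0$.
\end{corollary}

\section{Ray search with positional prediction}\label{sec:pos}

The optimal strategy reaches the predicted point in one long iteration. It then cycles through the other $m-1$ rays for some time, before it resumes a geometric search of all rays. Read backwards in time, its cumulative lengths after the long iteration are proportional to
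\[
v_j=a^{-j}\quad(j\le0),\qquad v_{j+1}=v_j-wv_{j-m+2}\quad(j\ge0).
\]
We have
\begin{equation}\label{eq:v}
0<v_j/a\le v_{j+1}\le(1-w)v_j\qquad\text{for all }j.
\end{equation}
This is clear for $j<0$. For $j\ge0$ it follows by induction, since $v_j\le v_{j-m+2}\le a^{m-2}v_j$ and $1-wa^{m-2}\ge1/a$. For $j\ge0$ put
\[
E_j=w\sum_{l=1}^{m-1}a^{m-l}v_{j+1-l},\qquad f_j=1-\frac{E_j}{v_j}.
\]
By \eqref{eq:v}, $\sigma+p=f_0\le f_j\le1-(m-1)w$. Call $J\ge0$ \emph{admissible} if $f_Jv_J\ge p$. The index 0 is admissible, and only finitely many indices are, because $v_J\le(1-w)^J$. Define
\begin{equation}\label{eq:cpos}
f^*=\max\{f_J: J\text{ admissible}\},\qquad\cpos=1/f^*-1 .
\end{equation}

\begin{theorem}\label{thm:pos}
For all $m\ge2$ and $r\ge r_m^*$, the optimal consistency of an $r$-robust strategy with a positional prediction is $1+2\cpos$.
\end{theorem}

Both bounds use one identity. For a sequence $(Y_i)$ and $s>0$, let $\Psi_i(s)=Y_i-w\sum_{l=1}^{m-1}s^{m-l}Y_{i+l}$. Expanding both sides shows that
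\begin{equation}\label{eq:psi}
\Psi_i(s)-s\Psi_{i-1}(s)=(1+ws^m-s)Y_i+s\,(Y_i-Y_{i-1}-wY_{i+m-1}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
For the upper bound, let $J$ be admissible with $f_J=f^*$. Put $Y_i=v_{J+1-i}$ for $i\ge1$, $Y_0=E_J$, and $Y_{i-1}=Y_i-wY_{i+m-1}$ for $i\le0$. Then $\Psi_0(a)=0$, and \eqref{eq:psi} gives $\Psi_i(a)=0$ for all $i\le0$. By downward induction, all $Y_i$ are positive. The differences $x_i=Y_i-Y_{i-1}$ satisfy $x_i\ge wY_{\pi(i)-1}$, where
\[
\pi(i)=\begin{cases}J+m+1&\text{if }i=1,\\ i+m-1&\text{if }2\le i\le J+1,\\ i+m&\text{otherwise.}\end{cases}
\]
For $i=1$ this is admissibility, since $x_1=f_Jv_J$ and $wY_{J+m}=p$. For every other $i$, equality holds by the definitions. In particular $(Y_i)$ is increasing, and $Y_{i-1}\le(1-w)Y_i$ for $i\le0$, so $Y_i=\sum_{j\le i}x_j$.

The map $\pi$ is a bijection of $\mathbb Z$ with $\pi(i)>i$, and $\pi(i)=i+m$ for large $i$. It therefore has exactly $m$ orbits. Assign them to distinct rays, with the orbit of 1 on the predicted ray, and scale so that $x_1$ is the predicted distance. By Lemma~\ref{lem:chain} the strategy is $r$-competitive. The predicted point has overhead at most $Y_0/x_1=\cpos$.

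For the lower bound, let $B'>B$ and predict a point at distance $d\ge D_0$, with $D_0$ as in Lemma~\ref{lem:local}. If it is found in iteration $i$, its overhead is at least $S_{i-1}/x_i\ge1/(B'-1)$. Now let $B'\downarrow B$.
\end{proof}

It remains to prove Lemma~\ref{lem:local}. We adapt the classical sorting argument~\cite{Gal,JS} by sorting all the lengths except one.

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Since $B=1/(1-f^*)$, the first assertion follows if, for every small $\eta>0$, all sufficiently long iterations satisfy $x_i/S_i\le f^*+\eta$. Passing to the first iteration of length at least $x_i$ cannot decrease this ratio. So consider an iteration $h+1$ whose length $D$ exceeds all earlier lengths.

Let $\xi_1\le\xi_2\le\cdots$ be the lengths of all the other iterations. Let $h+J$ of them be smaller than $D$, where $J\ge0$. Put $Z_i=\xi_1+\dots+\xi_i$ and $T_i=D+Z_i$. Let $Y_i=Z_i$ for $0\le i\le h$, and $Y_i=T_{i-1}$ for $i>h$. Then $S_i\ge Y_i$ for all $i$. Lemma~\ref{lem:basic}(b), with $d=\xi_i$ and $d=D$, gives
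\begin{equation}\label{eq:three}
\xi_i\ge wY_{i+m-1}\ \ (i\ge1),\qquad
\xi_i\ge wT_{i+m-1}\ \ (i>h+J),\qquad
D\ge wT_{h+J+m-1}.
\end{equation}

\emph{After the long iteration.} Put $t_j=T_{h+J-j}$ for $j\le J$. We claim that $t_{j+1}/v_{j+1}\le t_j/v_j$ for all $j<J$. For $j<0$ this follows from the second inequality in \eqref{eq:three} and Lemma~\ref{lem:basic}(c). For $0\le j<J$, the first inequality and induction give
\[
t_{j+1}\le t_j-wt_{j-m+2}\le\frac{t_j}{v_j}(v_j-wv_{j-m+2})=\frac{t_j}{v_j}\,v_{j+1}.
\]
Together with the third inequality in \eqref{eq:three}, the claim yields
\begin{equation}\label{eq:future}
Y_{h+l}\ge T_h\,v_{J+1-l}/v_J\quad(l\ge1),\qquad D\ge p\,T_h/v_J .
\end{equation}

\emph{Before the long iteration.} Fix $s\in(1,a)$, so that $1+ws^m>s$. By \eqref{eq:psi} and \eqref{eq:three}, $\Psi_h(s)\ge s^h\Psi_0(s)$. Lemma~\ref{lem:basic}(b) with $d=1$ gives $wY_{m-1}\le1$, so $\Psi_0(s)\ge-ma^m$. To bound $h$, let $W_i$ be the sum of the $i$ smallest lengths of the whole strategy. Lemma~\ref{lem:basic}(b) gives $W_i-W_{i-1}\ge wW_{i+m-1}$. Hence, by parts (c) and (a), $a^h\le W_{h+1}\le S_{h+1}\le\rho D$. Substituting \eqref{eq:future} into the definition of $\Psi_h(s)$, we obtain
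\[
Z_h\ge(s/a)^m(1-f_J)\,T_h-ma^m(\rho D)^{\ln s/\ln a}.
\]
Divide by $T_h=D+Z_h\ge D$. Choose first $s$ close to $a$, and then $D_0$ large, depending only on $m,r,\eta$. For $D\ge D_0$ we get $D/T_h\le f_J+\eta$.

By \eqref{eq:future} and $v_J\le1$, this implies $p\le f_Jv_J+\eta$. Since $f_jv_j\to0$, the numbers $p-f_jv_j$ for inadmissible $j$ have a positive infimum. If $\eta$ is below that infimum, then $J$ is admissible, and $D/S_{h+1}\le D/T_h\le f^*+\eta$. This proves the first assertion.

\emph{Estimates.} We have $\cpos\ge1-f^*\ge(m-1)w=(1-\delta)/\gamma^m\ge(1-\delta)/4$. Next, the definition of $E_j$ gives $aE_{j+1}=E_j+(a-1)v_{j+1}-wav_{j-m+2}$. Hence
\[
av_{j+1}f_{j+1}=v_jf_j+w(a-1)v_{j-m+2}\le v_j(f_j+p^2),
\]
and so $f_{j+1}\le f_j+p^2$ by \eqref{eq:v}. If $J$ is admissible, then $p\le f_Je^{-wJ}$. As $w\ge p/e$, this gives $Jp\le e\ln(f_J/p)$. Using $e\ln t\le t/2+2$, we get
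\[
f_J\le f_0+Jp^2\le f_0+f_J/2+2p .
\]
Thus $1/(1+\cpos)=f^*\le2\sigma+6p\le2\sqrt{2\delta}+6/m$. Finally, if $m=2$, then $f_j=1-p$ for all $j$. So $B=a/(a-1)=b$, because $ab=a+b=\rho$.
\end{proof}

For $m=2$, Theorem~\ref{thm:pos} recovers the value $1+2/(b-1)$ of~\cite{A21}. For $m\ge3$ that value is not a lower bound. For example, if $m=3$ and $r=17$, then $a=\sqrt5-1$ and $b=2$, and the choice $J=0$ already gives consistency $\sqrt5<3$. For any fixed $m\ge3$ and $r\to\infty$, we have $\cpos\sim(m-1)/\rho$, whereas $1/(b-1)\sim\rho^{-1/(m-1)}$. The proof of~\cite[Theorem~11]{A23} sorts all the search lengths. This preserves robustness, but it can postpone the iteration that reaches the predicted point.

\begin{thebibliography}{99}

\bibitem{A21} S.~Angelopoulos. Online search with a hint. In \emph{Proc.\ ITCS}, 51:1--51:16, 2021.

\bibitem{A23} S.~Angelopoulos. Competitive search in the line and the star with predictions. In \emph{Proc.\ MFCS}, 2023. Theorem numbers refer to arXiv:2312.17539.

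\bibitem{ADJKR} S.~Angelopoulos, C.~D\"urr, S.~Jin, S.~Kamali, and M.~Renault. Online computation with untrusted advice. In \emph{Proc.\ ITCS}, 2020.

\bibitem{AK} S.~Angelopoulos and S.~Kamali. R\'enyi-Ulam games and online computation with imperfect advice. arXiv:2301.01631, 2023.

\bibitem{ALP} S.~Angelopoulos, T.~Lidbetter, and K.~Panagiotou. Search games with predictions. \emph{Operations Research}, doi:10.1287/opre.2024.1498.

\bibitem{BCR} R.~Baeza-Yates, J.~Culberson, and G.~Rawlins. Searching in the plane. \emph{Information and Computation}, 106:234--252, 1993.

\bibitem{BBST} M.~Basiak, M.~Bienkowski, Y.~Shin, and A.~Tatarczuk. Pure tail constraints for online problems. arXiv:2609.35337, 2026.

\bibitem{BN} A.~Beck and D.~J. Newman. Yet more on the linear search problem. \emph{Israel Journal of Mathematics}, 8:419--429, 1970.

\bibitem{Gal} S.~Gal. Minimax solutions for linear search problems. \emph{SIAM Journal on Applied Mathematics}, 27:17--30, 1974.

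\bibitem{GKP} R.~L. Graham, D.~E. Knuth, and O.~Patashnik. \emph{Concrete Mathematics}, 2nd edition. Addison-Wesley, 1994.

\bibitem{JS} P.~Jaillet and M.~Stafford. Online searching. \emph{Operations Research}, 49:501--515, 2001.

\bibitem{Kri} D.~Krizanc. A time-randomness trade-off for search on a line. arXiv:2612.17040, 2026.

\bibitem{KW} A.~Kupavskii and E.~Welzl. Lower bounds for searching robots, some faulty. In \emph{Proc.\ PODC}, 447--453, 2018.

\bibitem{LS} A.~L\'opez-Ortiz and S.~Schuierer. On-line parallel heuristics, processor scheduling and robot searching under the competitive framework. \emph{Theoretical Computer Science}, 310:527--537, 2004.

\bibitem{LV} T.~Lykouris and S.~Vassilvitskii. Competitive caching with machine learned advice. \emph{Journal of the ACM}, 68(4):24:1--24:25, 2021.

\bibitem{PSK} M.~Purohit, Z.~Svitkina, and R.~Kumar. Improving online algorithms via ML predictions. In \emph{Proc.\ NeurIPS}, 9661--9670, 2018.

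\bibitem{RMKWS} R.~L. Rivest, A.~R. Meyer, D.~J. Kleitman, K.~Winklmann, and J.~Spencer. Coping with errors in binary search procedures. \emph{Journal of Computer and System Sciences}, 20(3):396--404, 1980.

\bibitem{SW} J.~Spencer and P.~Winkler. Three thresholds for a liar. \emph{Combinatorics, Probability and Computing}, 1:81--93, 1992.

\bibitem{Tem} A.~Temerev. A new unconditional lower bound for shoreline search. arXiv:2608.18362, 2026.

\end{thebibliography}
\end{document}
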